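# Optimal Output-Feedback $H_\infty$ Control of Discrete-Time MJLSs with the Markov Chain on a Borel Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the optimal output-feedback $H_\infty$ level of a discrete-time Markov jump linear system (MJLS) with observed modes, over all causal controllers. The Markov chain lives on a Borel space and has an arbitrary kernel. The optimal level is shown to be approached by linear controllers of the plant's order whose gains depend on the current mode and the $M$ preceding ones. No rank, stabilizability or detectability assumption is needed for this. For regular plants, the level is characterized by a coupled algebraic Riccati equation together with a Bellman equation on covariance matrices. The loss caused by keeping only $M$ past modes is then $O(M^{-2})$, with an explicit constant independent of the Markov chain, and this order is sharp. The usual mode-dependent controllers ($M=0$) are optimal for scalar plants. In dimension two they can fail to stabilize a plant whose optimal level is finite.

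## 1. Introduction

Markov jump linear systems (MJLSs) describe plants whose parameters change at random, for example through failures, packet losses or transmission delays. Their $H_\infty$ analysis rests on the bounded real lemma (BRL), proved for finitely many modes by Seiler and Sengupta (2003). Xiao, Hou and Zhang (2024) established it for Markov chains on a Borel space and named filter and controller design as its intended use. Later work in that setting treats state-feedback games and robust stability (Xiao, Hou, Zhang and Deng, 2025a,b).

The basic design question is how small the gain from disturbance to output can be made by feedback from the measurements. For time-invariant plants the answer is given by two Riccati equations and a coupling condition (Doyle, Glover, Khargonekar and Francis, 1989), or by linear matrix inequalities (LMIs) (Gahinet and Apkarian, 1994). Nonlinear time-varying controllers do no better (Khargonekar and Poolla, 1986).

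For MJLSs the known answers are partial. Pan and Başar (1995) studied the continuous-time problem with imperfect measurements and obtained a set of sufficient conditions and a set of necessary ones. Exact LMI conditions were given by Li and Ugrinovskii (2007) in continuous time and by Geromel, Gonçalves and Fioravanti (2009) in discrete time. These conditions are exact within the class of linear controllers whose matrices depend on the current mode. That class is restrictive, since past modes already matter in Kalman filtering (Sinopoli et al., 2004; Costa and de Saporta, 2017). Lee and Dullerud (2006) obtained an exact hierarchy of LMIs for linear path-dependent controllers. Their criterion, however, bounds the gain along almost every mode path, which is more demanding than the mean-square criterion of the BRL. To our knowledge, the optimal mean-square level over all causal controllers has not been characterized, even for two modes.

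Let $\gamma_*$ denote this level, and let $\gamma_M$ be the best level of linear controllers whose matrices depend on the last $M+1$ modes. The contributions are as follows.

- **Linear finite-window controllers suffice.** For every plant, $\gamma_M\downarrow\gamma_*$ (Theorem 3). The controllers can be taken observer-based and of the plant's order. Nonlinearity, time variation, randomization and infinite memory do not lower the optimal level.
- **An exact solvability criterion.** For regular plants, $\gamma_*$ is the solvability threshold of two equations (Theorem 2(i)). One is the full-information algebraic Riccati equation (ARE). The other is a Bellman equation for a concave function of a covariance matrix, which replaces both the filtering equation and the coupling condition of the time-invariant theory.
- **A sharp bound on the cost of forgetting.** For regular plants, $(1+\gamma_*^2)^{-1}-(1+\gamma_M^2)^{-1}\le \mathrm{const}\cdot(M+1)^{-2}$, where the constant depends only on norm and regularity bounds for the plant matrices (Theorem 2(ii)). For finitely many modes this gives computable two-sided bounds on $\gamma_*$. Example 2 shows that the order cannot be improved.

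Two ingredients have precedents. Covariance duality for worst-case quadratic problems appears in Gattami, Bernhardsson and Rantzer (2012) and Gattami and Bamieh (2016). The weights in Lemma 5 follow the IMS localization method (Cycon, Froese, Kirsch and Simon, 1987).

Section 2 formulates the problem. Section 3 treats controllers with a finite mode window, and Section 4 treats arbitrary causal controllers. Section 5 gives examples, and Section 6 concludes.

## 2. Preliminaries and Auxiliary Results

**Notations.** $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the spectral norm, and $|x|_P^2=x'Px$. The Moore–Penrose inverse of $P$ is $P^\dagger$. For a matrix function, $P\gg0$ means that $P\ge\epsilon I$ everywhere for some $\epsilon>0$. We put $\inf\emptyset=\infty$.

Let $\{\vartheta(k)\}$ be a Markov chain on a Borel space $\Theta$ with stochastic kernel $\mathcal G(\cdot|\ell)$. Write $\mathbb E_\ell$ for expectation given $\vartheta(0)=\ell$, and $\mathcal E(P)(\ell)=\int P(s)\mathcal G(ds|\ell)$. A *signal* is a sequence $f$ in which $f(k)$ is a Borel function of $\vartheta(0),\dots,\vartheta(k)$. Its norm is given by $\|f\|_\ell^2=\sum_{k\ge0}\mathbb E_\ell|f(k)|^2$.

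Consider the plant
$$
\Phi:\quad
\begin{cases}
x(k+1)=Ax(k)+Bv(k)+B_uu(k),\\
z(k)=Cx(k)+Dv(k)+D_uu(k),\\
y(k)=C_yx(k)+D_yv(k),\qquad x(0)=x_0.
\end{cases}
$$
Here $x\in\mathbb R^n$ is the state, $v\in\mathbb R^r$ the disturbance, $u$ the control, $z$ the regulated output and $y$ the measurement. All matrices are bounded Borel functions on $\Theta$, evaluated at $\vartheta(k)$. We write
$$
\zeta=(x,v),\quad \mathbf A=[A\ \ B],\quad \mathbf C=[C\ \ D],\quad \mathbf H=[C_y\ \ D_y],\quad \mathbf J=[I_n\ \ 0].
$$

A *causal controller* is any sequence of Borel maps that give $u(k)$ as a function of $\vartheta(0),\dots,\vartheta(k)$ and $y(0),\dots,y(k)$. To express internal stability for such a controller, let a signal $d=(d_1,d_2)$ be added to $x(k+1)$ and $y(k)$.

**Definition 1.** A causal controller *attains* $\gamma>0$ if there is $c$ such that, for all $\ell,x_0$ and all signals $v,d$ of finite norm,
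$$
\|z\|_\ell\le\gamma\|v\|_\ell+c(|x_0|+\|d\|_\ell),\qquad
\|x\|_\ell+\|u\|_\ell\le c(\|v\|_\ell+|x_0|+\|d\|_\ell).
$$
The infimum of the attainable levels is $\gamma_*$.

For $M\ge0$, the window $w(k)=(\vartheta(k-M),\dots,\vartheta(k))$ is a Markov chain on $\Theta^{M+1}$, in which the entries with negative times are arbitrary. We also write $\mathcal E$ for its transition operator.

**Definition 2.** A *window-$M$ controller* is a system
$$\xi(k+1)=A_c\xi(k)+B_cy(k),\qquad u(k)=C_c\xi(k)+D_cy(k)$$
of any finite order, whose matrices are bounded Borel functions of $w(k)$. It is *stabilizing* if there are $c$ and $\alpha\in(0,1)$ such that, when $v=0$,
$$\mathbb E|(x(k),\xi(k))|^2\le c\alpha^k|(x(0),\xi(0))|^2$$
for all initial states and windows. We let $\gamma_M$ be the infimum of those $\gamma$ for which a stabilizing window-$M$ controller gives $\|z\|_\ell\le\gamma\|v\|_\ell$ from the zero state and every initial window.

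**Definition 3.** $\Phi$ is *regular* if, for some $\beta\in(0,1]$ and all modes,
$$
\text{(R1)}\quad [C\ \ D_u]'[C\ \ D_u]\ge\beta^2I,\qquad
\text{(R2)}\quad GG'\ge\beta^2I,\ \text{ where } G=\begin{bmatrix}B\\ D_y\end{bmatrix}.
$$

Fix $a$ such that $\|\mathbf A\|\le a$ and $1+\|D\|^2\le a^2$ in all modes. Under (R1), $\beta|x|\le|\mathbf C\zeta|+\|D\||v|$, so that
$$
|\zeta|^2\le2a^2\beta^{-2}q(\zeta),\qquad q(\zeta):=|\mathbf C\zeta|^2+|v|^2. \tag{1}
$$
Under (R2), the matrix $Y=G^\dagger[I_n\ \ 0]'$ satisfies
$$
BY=I,\qquad D_yY=0,\qquad \|Y\|\le\beta^{-1}. \tag{2}
$$

The next proposition relates Definition 1 to the usual requirements.

**Proposition 1.** (i) $\gamma_*\le\gamma_{M+1}\le\gamma_M$.

(ii) If $\Phi$ is regular, a causal controller attains $\gamma$ if and only if $\|z\|_\ell\le\gamma\|v\|_\ell$ for all $\ell$ and $v$ when $x_0=0$ and $d=0$.

*Proof.* (i) Take a stabilizing window controller. By the Markov property, the response at time $k$ to the input at time $j<k$ has $L^2$ norm at most a constant times $\alpha^{(k-j)/2}$ times that of the input. Young's convolution inequality gives a finite gain from $(x_0,v,d)$ to all signals. By superposition, the controller attains every bound on its gain from $v$ to $z$. The second inequality is clear.

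(ii) Necessity is clear. For sufficiency, put $\tilde v=v+G^\dagger d$, and add $G^\dagger(Ax_0,C_yx_0)$ to $\tilde v(0)$. The unperturbed loop driven by $\tilde v$ from the zero state has the same $y$ and $u$, and the same $x(k)$ for $k\ge1$. Its output differs from $z$ only by $D(\tilde v-v)$ and, at time $0$, by $Cx_0$. This gives the first inequality of Definition 1. The second follows from (R1). ∎

**Remark 1.** Private randomization, independent of the modes and inputs, does not lower $\gamma_*$. Let $y^0$ be the measurement that would occur with $u=0$. Since $y-y^0$ is a known function of past controls, controllers are equivalent to causal maps $(\vartheta,y^0)\mapsto u$. The signal $y^0$ does not depend on the controller's seed, and $x,z$ are affine in $u$. By Jensen's inequality, averaging the map over the seed increases none of the norms.

**Remark 2.** Our statements hold for every mode. If $\mathcal G$ has a density with respect to a measure $\mu$, as in Xiao et al. (2024), a $\mu$-null set is almost surely never entered. Deleting it gives the corresponding $\mu$-a.e. statements.

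Assume (R1) and fix $\gamma>0$. For a mode and a matrix $P\ge0$, define
$$
R=D_u'D_u+B_u'PB_u,\qquad K=-R^{-1}(B_u'P\mathbf A+D_u'\mathbf C),
$$
$$
\Xi=\begin{bmatrix}\Xi_{11}&\Xi_{12}\\ \Xi_{12}'&-\Lambda\end{bmatrix}
=\mathbf A'P\mathbf A+\mathbf C'\mathbf C-K'RK-\operatorname{diag}(0,\gamma^2I_r).
$$
If $\Lambda>0$, put $F=\Lambda^{-1}\Xi_{12}'$ and $\mathcal R_\gamma(P)=\Xi_{11}+F'\Lambda F$. Completing squares gives
$$
|\mathbf A\zeta+B_uu|_P^2+|\mathbf C\zeta+D_uu|^2-\gamma^2|v|^2
=|x|^2_{\mathcal R_\gamma(P)}+|u-K\zeta|_R^2-|v-Fx|_\Lambda^2. \tag{3}
$$
The minimum over $u$ of the left side is $\zeta'\Xi\zeta$. Hence $\mathcal R_\gamma(P)$ is positive semidefinite, nondecreasing in $P$ and nonincreasing in $\gamma$, while $\Lambda$ has the opposite monotonicities.

By a *solution* of the ARE
$$
X=\mathcal R_\gamma(\mathcal E(X)) \tag{4}
$$
we mean a bounded Borel $X\ge0$ on $\Theta$ that satisfies (4) with $\Lambda\gg0$. Given a solution, $R,K,\Lambda,F$ are evaluated at $P=\mathcal E(X)$, and
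$$
\mathbf F=[-F\ \ I_r],\qquad N=K'RK-\mathbf F'\Lambda\mathbf F .
$$

**Proposition 2.** If (4) has a solution $X$ at level $\gamma$, then it has a solution $\bar X\le X$ at every level $\bar\gamma>\gamma$.

*Proof.* By monotonicity, the iterates of $\mathcal R_{\bar\gamma}\circ\mathcal E$ started at $0$ increase and stay below $X$. The corresponding matrices $\Lambda$ stay above the one for $X$. By bounded convergence, the limit is a solution. ∎

## 3. Controllers with a Finite Mode Window

In this section $\Phi$ is regular. An *experiment* of length $T$ consists of an initial mode, a random seed $\omega$ independent of the chain, and square-integrable $x(0),v(0),\dots,v(T-1)$. Here $x(0)$ is a function of $\omega$, and $v(k)$ is a function of $\omega,\vartheta(0),\dots,\vartheta(k)$.

**Lemma 1.** Suppose a causal controller attains a level below $\gamma$. Then the iteration $X_0=0$, $X_{j+1}=\mathcal R_\gamma(\mathcal E(X_j))$ increases to a solution $X$ of (4). Moreover, there is $c$ such that, under this controller, every experiment satisfies
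$$
\sum_{k<T}\mathbb E\big\{|u(k)-K\zeta(k)|_R^2-|v(k)-Fx(k)|_\Lambda^2\big\}\le c\,\mathbb E|x(0)|^2. \tag{5}
$$

*Proof.* There are $c,\eta>0$ such that $\|z\|_\ell^2\le(\gamma^2-\eta)\|v\|_\ell^2+c|x_0|^2$ when $d=0$. Extend $v$ by zero, apply this for each value of the seed, and integrate. For $T\ge1$ we obtain
$$
J_T:=\sum_{k<T}\mathbb E\{|z(k)|^2-\gamma^2|v(k)|^2\}\le c\,\mathbb E|x(0)|^2-\eta\,\mathbb E|v(0)|^2 .
$$
By (R1), $u(k)$ and $x(k+1)$ are square integrable for $k<T$. An experiment can therefore be prolonged by any bounded linear feedback from $x$ to $v$.

Suppose that $X_0,\dots,X_j$ are defined and bounded, with bounded gains $F_i$ corresponding to $P=\mathcal E(X_i)$ for $i<j$. Prolong the experiment by $v(T+i)=F_{j-1-i}x(T+i)$ for $0\le i<j$. Summing (3) gives $J_{T+j}\ge J_T+\mathbb E|x(T)|^2_{X_j}$. Thus
$$
J_T+\mathbb E|x(T)|^2_{X_j}\le c\,\mathbb E|x(0)|^2-\eta\,\mathbb E|v(0)|^2. \tag{6}
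$$
For $T=1$ and deterministic $\zeta(0)$, the left side is at least $\zeta(0)'\Xi\zeta(0)$ with $P=\mathcal E(X_j)$. Hence $\Xi\le\operatorname{diag}(cI,-\eta I)$, which yields $\Lambda\ge\eta I$ and $X_{j+1}\le cI$. This closes the induction.

The sequence $X_j$ is increasing, so its limit solves (4). Letting $j\to\infty$ in (6) and summing (3) with $P=\mathcal E(X)$ gives (5). ∎

For a bounded Borel symmetric $S$ on $\Theta^{M+1}$, define
$$
\Omega_\gamma(S,\zeta)=|\mathbf A\zeta|^2_{\mathcal E(S)}+|\mathbf C\zeta|^2-\gamma^2|v|^2-|x|_S^2 .
$$
Functions on $\Theta$ are evaluated at the last entry of the window. If $X$ solves (4), then (3) with $u=0$ gives
$$
\Omega_\gamma(X+Z,\zeta)=\zeta'\big(N+\mathbf A'\mathcal E(Z)\mathbf A-\mathbf J'Z\mathbf J\big)\zeta. \tag{7}
$$

The following theorem is a Borel-space counterpart of the mode-dependent synthesis of Geromel et al. (2009), applied to the chain of windows.

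**Theorem 1.** Consider the conditions that $X$ solves (4) and that, on every window,
$$
S\ge X,\qquad \Omega_\gamma(S,\zeta)\le\kappa\,q(\zeta)\quad\text{for all }\zeta\in\ker\mathbf H. \tag{8}
$$

(i) If $\gamma>\gamma_M$, they can be satisfied with $\kappa=0$.

(ii) If they hold with $\kappa\in[0,1)$, then $1+\gamma_M^2\le(1+\gamma^2)/(1-\kappa)$, and controllers of order $n$ suffice for this bound.

*Proof.* (i) Take a stabilizing window-$M$ controller with gain below $\gamma$. Lemma 1 provides $X$. The proof of Lemma 1 also applies to the closed loop, viewed as an MJLS on $\Theta^{M+1}$ without control input, because regularity was used there only to handle $u$. It gives a bounded Borel $\mathbf P\ge0$ such that
$$
|(x^+,\xi^+)|^2_{\mathcal E(\mathbf P)}+|z|^2-\gamma^2|v|^2\le|(x,\xi)|^2_{\mathbf P}, \tag{9}
$$
where $+$ marks the next value. Taking $v=F_jx$ in (9) and using (3), we get $|(x,\xi)|^2_{\mathbf P}\ge|x|^2_{X_j}$ for all $j$ by induction. Hence the upper left block $S$ of $\mathbf P$ satisfies $S\ge X$. If $\xi=0$ and $\mathbf H\zeta=0$, then $u=0$ and $\xi^+=0$, so (9) gives (8).

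(ii) Take $\bar\kappa\in(\kappa,1)$ and put $\bar\gamma^2=(\gamma^2+\bar\kappa)/(1-\bar\kappa)$. By (1) and (8), for small $\epsilon>0$ the function $\bar S=S/(1-\bar\kappa)+\epsilon I$ satisfies
$$
\Omega_{\bar\gamma}(\bar S,\zeta)\le-\frac{\bar\kappa-\kappa}{1-\bar\kappa}\,q(\zeta)+\epsilon a^2|\zeta|^2\le-\epsilon|\zeta|^2\quad\text{on }\ker\mathbf H.
$$
Let $\bar X\le X$ be given by Proposition 2, and let $R,K,\Lambda,F$ now refer to $(\bar X,\bar\gamma)$. Put
$$
Z=\bar S-\bar X\gg0,\qquad P=\mathbf J'Z\mathbf J+\mathbf F'\Lambda\mathbf F\gg0,\qquad Q=K'RK+\mathbf A'\mathcal E(Z)\mathbf A .
$$
By (7), there is a constant $\theta\in(0,1)$ such that $Q\le\theta P$ on $\ker\mathbf H$.

Let $L=P^{-1}\mathbf H'(\mathbf HP^{-1}\mathbf H')^\dagger$, which is bounded by (R2). Use the controller
$$
\zeta^0=(\xi,F\xi),\qquad \hat\zeta=\zeta^0+L(y-\mathbf H\zeta^0),\qquad u=K\hat\zeta,\qquad \xi^+=\mathbf A\hat\zeta+B_uu. \tag{10}
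$$
Put $h=\zeta-\zeta^0$ and $g=\zeta-\hat\zeta=(I-L\mathbf H)h$. Then $g$ is the $P$-orthogonal projection of $h$ onto $\ker\mathbf H$, so $|g|_Q^2\le\theta|h|_P^2$. Also,
$$
\mathbf Jh=x-\xi,\qquad \mathbf Fh=v-Fx,\qquad u-K\zeta=-Kg,\qquad x^+-\xi^+=\mathbf Ag .
$$
For $V=|x|_{\bar X}^2+|x-\xi|_Z^2$, identity (3) therefore gives
$$
\mathbb E\{V^+\mid\vartheta(0),\dots,\vartheta(k)\}-V+|z|^2-\bar\gamma^2|v|^2=|g|_Q^2-|h|_P^2\le-(1-\theta)|x-\xi|_Z^2 .
$$
Summation bounds the gain by $\bar\gamma$.

If $v=0$, then $|z|\ge\beta|x|$, so the expected decrease of $V$ is at least a fixed multiple of $|(x,\xi)|^2$. Since $V^+\ge0$, this also shows that $V$ is comparable to $|(x,\xi)|^2$. Hence (10) is stabilizing. Finally, $1+\bar\gamma^2=(1+\gamma^2)/(1-\bar\kappa)$, and we let $\bar\kappa\downarrow\kappa$. ∎

## 4. Arbitrary Causal Controllers

A nonlinear controller need not have a quadratic storage function, so the proof of Theorem 1(i) does not apply to it. We test it instead against Gaussian disturbances that keep part of the state hidden and release that part gradually as the modes unfold.

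### 4.1 The regular case

In this subsection $\Phi$ is regular. A *plan* of length $T$ consists of a constant matrix $\Sigma(0)\ge0$ and bounded Borel functions $W(k)\ge0$ of $\vartheta(0),\dots,\vartheta(k)$, $k<T$, such that
$$
\mathbf HW(k)=0,\qquad \mathbf JW(k)\mathbf J'\le\Sigma(k),\qquad \Sigma(k+1):=\mathbf AW(k)\mathbf A' .
$$
Here $W(k)$ will be the covariance of the hidden part of $\zeta(k)$. The difference $\Sigma(k)-\mathbf JW(k)\mathbf J'$ will be the covariance released at time $k$.

**Lemma 2.** In the setting of Lemma 1, every plan satisfies, for every $\ell$,
$$
\sum_{k<T}\mathbb E_\ell\operatorname{tr}(NW(k))\le c\operatorname{tr}\Sigma(0).
$$

*Proof.* Let $\omega_{-1},\omega_0,\dots$ be independent standard Gaussian vectors, independent of the chain. Put $e(0)=\Sigma(0)^{1/2}\omega_{-1}$. Writing $W=W(k)$ and $\Sigma=\Sigma(k)$, define
$$
h(k)=W\mathbf J'\Sigma^\dagger e(k)+(W-W\mathbf J'\Sigma^\dagger\mathbf JW)^{1/2}\omega_k,
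$$
$$
\rho(k)=e(k)-\mathbf Jh(k),\qquad e(k+1)=\mathbf Ah(k).
$$
The square root exists because $\mathbf JW\mathbf J'\le\Sigma$ implies
$$
\begin{bmatrix}\Sigma&\mathbf JW\\ W\mathbf J'&W\end{bmatrix}\ge0 .
$$

Condition on the whole mode path. All these vectors are then jointly centered Gaussian, and by induction the last matrix is the covariance of $(e(k),h(k))$. In particular, $\mathbf Hh(k)=0$ almost surely, and $h(k)$ is uncorrelated with $\rho(k)$, hence independent of it. If $e(k)$ is independent of $\rho(0),\dots,\rho(k-1)$, then so is the pair $(h(k),\rho(k))$. It follows by induction that $h(k)$ is independent of $(\rho(0),\dots,\rho(k))$.

Run the experiment $x(0)=e(0)$, $v(k)=Fx(k)+\mathbf Fh(k)$. It is square integrable at each step, as in Lemma 1. Put $\bar x=x-\mathbf Jh$ and $\bar\zeta=(\bar x,F\bar x)$. Then $\zeta=\bar\zeta+h$, and
$$
y(k)=\mathbf H\bar\zeta(k),\qquad \bar x(0)=\rho(0),\qquad \bar x(k+1)=\mathbf A\bar\zeta(k)+B_uu(k)+\rho(k+1).
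$$
Whatever the controller, $u(k)$ and $\bar\zeta(k)$ are thus functions of the modes and of $\rho(0),\dots,\rho(k)$. By conditional independence,
$$
\mathbb E|u-K\zeta|_R^2=\mathbb E|u-K\bar\zeta|_R^2+\mathbb E|Kh|_R^2\ge\mathbb E|Kh|_R^2 .
$$
Since $v-Fx=\mathbf Fh$, the claim follows from (5). ∎

Optimizing over plans leads to the second equation of the theory. Let $\Pi(\ell)$ be the orthogonal projector onto $\ker\mathbf H(\ell)$. Let $\mathcal W(\ell)$ be the relatively open cone of matrices $W\ge0$ whose range equals $\ker\mathbf H(\ell)$. By (R2),
$$|\Pi\mathbf A'x|=\min_\nu|\mathbf A'x+\mathbf H'\nu|\ge\beta|x|.$$
Hence $\mathbf A\Pi\mathbf A'\ge\beta^2I$, and $\mathbf AW\mathbf A'>0$ for $W\in\mathcal W(\ell)$. For $n\times n$ matrices $\Sigma>0$, consider
$$
U(\ell,\Sigma)=\sup_{\substack{W\in\mathcal W(\ell)\\ \mathbf JW\mathbf J'<\Sigma}}
\Big\{\operatorname{tr}(NW)+\int_\Theta U(s,\mathbf AW\mathbf A')\,\mathcal G(ds|\ell)\Big\}, \tag{11}
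$$
where $N$ and $\mathbf A$ are evaluated at $\ell$. Denote the right side by $\mathcal M(U)(\ell,\Sigma)$.

Let $\mathcal U_c$ be the class of Borel functions $U$ that are concave and positively homogeneous in $\Sigma$ and satisfy $0\le U\le c\operatorname{tr}\Sigma$. Such functions are continuous in $\Sigma>0$. A *solution* of (11) is required to lie in some $\mathcal U_c$.

**Lemma 3.** In the setting of Lemma 1, the iterates $U_T=\mathcal M^T(0)$ increase to a solution of (11).

*Proof.* Enumerate the rational positive definite matrices as $\hat W_i$. The matrices $W_i=\Pi\hat W_i\Pi$ are Borel in $\ell$ and dense in $\mathcal W(\ell)$. Let $\mathcal M_m$ be the operator obtained from $\mathcal M$ by allowing only $W_1,\dots,W_m$, together with the option of stopping with value $0$.

The function $\mathcal M_m^T(0)$ is Borel. It is the value of the plan that picks the first maximizer at each step and takes $W=0$ after stopping. By Lemma 2, it is at most $c\operatorname{tr}\Sigma$.

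We show by induction that $U_T\in\mathcal U_c$ and that $\mathcal M_m^T(0)\uparrow U_T$ as $m\to\infty$. Assume this for $T$. The expression in braces in (11), with $U=U_T$, is then concave, homogeneous and continuous in $W$. Its supremum is nonnegative, as one sees by scaling $W$ to zero. Since the feasible set is relatively open, the supremum can be taken over the $W_i$. Monotone convergence gives $\mathcal M_m^{T+1}(0)\uparrow U_{T+1}$. Thus $U_{T+1}$ is Borel and at most $c\operatorname{tr}\Sigma$. It is concave and homogeneous because the feasible pairs $(W,\Sigma)$ form a convex cone.

Finally, $\mathcal M$ is monotone and commutes with increasing limits. Hence $\lim U_T$ solves (11). ∎

The next lemma turns the nonlinear function $U$ into matrices that depend on the mode path.

**Lemma 4.** Let $X$ solve (4), let $U\in\mathcal U_c$ solve (11), and let $\delta>0$. There are bounded Borel $Z_j\ge0$ on $\Theta^{j+1}$, $j\ge0$, such that at every $(\ell_0,\dots,\ell_j)$,
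$$
N+\mathbf A'\bar Z_{j+1}\mathbf A-\mathbf J'Z_j\mathbf J\le\delta I\quad\text{on }\ker\mathbf H. \tag{12}
$$
Here $\bar Z_{j+1}=\int Z_{j+1}(\ell_0,\dots,\ell_j,s)\mathcal G(ds|\ell_j)$, and $N,\mathbf A,\mathbf H$ are evaluated at $\ell_j$.

*Proof.* Call a symmetric $Z$ a *majorant at* $s$ if $\operatorname{tr}(Z\Sigma)\ge U(s,\Sigma)$ for all $\Sigma>0$. Majorants are positive semidefinite and form a convex set. We construct $Z_j$ as a majorant at $\ell_j$, starting from $Z_0=cI$.

Given $Z_j$, put $\Delta=N-\mathbf J'Z_j\mathbf J$. Take $\Sigma=\mathbf JW\mathbf J'+tI$ in (11) and let $t\downarrow0$. This gives
$$
\operatorname{tr}(\Delta W)+\int U(s,\mathbf AW\mathbf A')\,\mathcal G(ds|\ell_j)\le0,\qquad W\in\mathcal W(\ell_j). \tag{13}
$$
Since $\Delta$ is bounded, we can fix $\eta>0$ with $\eta|\operatorname{tr}(\Delta\Pi)|\le\delta/4$ everywhere. Let
$$\mathcal D=\{W\ge0:\ \mathbf HW=0,\ \operatorname{tr}W=1\}.$$
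For $W\in\mathcal D$, the matrices $\Sigma_W=\mathbf A(W+\eta\Pi)\mathbf A'$ lie in a compact set $\mathcal K$ of positive definite matrices that does not depend on the mode.

By homogeneity, a supergradient of $U(s,\cdot)$ at $\Sigma\in\mathcal K$ is a majorant with equality at $\Sigma$. These supergradients are therefore uniformly bounded, and $U(s,\cdot)$ is Lipschitz on $\mathcal K$ uniformly in $s$.

For $\Sigma\in\mathcal K$, let $\Gamma_\Sigma(s)$ be the first rational majorant at $s$, in a fixed enumeration, with $\operatorname{tr}(\Gamma_\Sigma(s)\Sigma)\le U(s,\Sigma)+\delta/4$. It is bounded uniformly in $s$ and $\Sigma$. It is Borel in $s$, because majorization can be tested on rational matrices. A sufficiently fine finite net of $\mathcal K$ thus gives bounded Borel majorants $\Gamma_1,\dots,\Gamma_m$ with the following property: for each $\Sigma\in\mathcal K$ there is $i$ such that
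$$
\operatorname{tr}(\Gamma_i(s)\Sigma)\le U(s,\Sigma)+\delta/2\quad\text{for all }s.
$$

Apply this to $\Sigma_W$, and apply (13) to $W+\eta\Pi$. Since $\Gamma_i\ge0$, we obtain
$$
\max_{W\in\mathcal D}\ \min_i\ \operatorname{tr}\big[(\Delta+\mathbf A'\mathcal E(\Gamma_i)\mathbf A)W\big]\le3\delta/4 .
$$
By the minimax theorem, some probability vector $(t_i)$ satisfies $\Delta+\sum_it_i\mathbf A'\mathcal E(\Gamma_i)\mathbf A\le\frac34\delta I$ on $\ker\mathbf H$. Hence some rational probability vector satisfies the same inequality with $\delta I$ on the right. The first such vector is a Borel function of $(\ell_0,\dots,\ell_j)$. Using it, put $Z_{j+1}(\ell_0,\dots,\ell_j,s)=\sum_it_i\Gamma_i(s)$. ∎

The matrices $Z_j$ use the whole past. Averaging them over the starting time produces a function of a finite window.

**Lemma 5.** If (4) and (11) have solutions at level $\gamma$, then for every $M\ge0$,
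$$
\frac1{1+\gamma_M^2}\ge\frac1{1+\gamma^2}-\varepsilon_M,\qquad \varepsilon_M:=\frac{40\,a^6}{\beta^4(M+1)^2}.
$$

*Proof.* We may assume $\kappa:=(1+\gamma^2)\varepsilon_M<1$, which forces $M\ge1$. Put
$$
\sigma_j=\sqrt{\tfrac2{M+1}}\,\sin\tfrac{j\pi}{M+1},\qquad \lambda=2-2\cos\tfrac{\pi}{M+1}\le\tfrac{\pi^2}{(M+1)^2}.
$$
Then $\sigma_0=\sigma_{M+1}=0$. With all sums taken over $0\le j\le M$,
$$
\sum\sigma_j^2=1,\qquad \sum(\sigma_{j+1}-\sigma_j)^2=\lambda,\qquad \sum\sigma_j(\sigma_{j+1}-\sigma_j)=-\lambda/2. \tag{14}
$$
Take the $Z_j$ of Lemma 4. On a window $(\ell_{-M},\dots,\ell_0)$, define $Z=\sum\sigma_j^2Z_j(\ell_{-j},\dots,\ell_0)$. Then
$$
\mathcal E(Z)=\sum\sigma_{j+1}^2\bar Z_{j+1}(\ell_{-j},\dots,\ell_0).
$$

Fix $\zeta\in\ker\mathbf H$. Put $\tilde\zeta=(0,Y\mathbf A\zeta)$ and $\zeta_j=\sigma_j\zeta+(\sigma_{j+1}-\sigma_j)\tilde\zeta$. By (2),
$$
\mathbf H\zeta_j=0,\qquad \mathbf J\zeta_j=\sigma_jx,\qquad \mathbf A\zeta_j=\sigma_{j+1}\mathbf A\zeta .
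$$
Let $\phi$ be the symmetric bilinear form with $\phi(\zeta,\zeta)=|\mathbf C\zeta|^2-\gamma^2|v|^2$. Evaluate (12) at $(\ell_{-j},\dots,\ell_0)$ on the vector $\zeta_j$, and expand $N$ by (7). This gives
$$
\sigma_{j+1}^2|\mathbf A\zeta|^2_{\mathcal E(X)+\bar Z_{j+1}}+\phi(\zeta_j,\zeta_j)-\sigma_j^2|x|^2_{X+Z_j}\le\delta|\zeta_j|^2 .
$$
Summing over $j$ and using (14), we get
$$
\Omega_\gamma(X+Z,\zeta)\le\lambda\big[\phi(\zeta,\tilde\zeta)-\phi(\tilde\zeta,\tilde\zeta)\big]+\delta\sum|\zeta_j|^2 .
$$

By (1) and (2), $q(\tilde\zeta)\le b\,q(\zeta)$ with $b=2a^6\beta^{-4}\ge1$. Also, $|\phi(\zeta,\tilde\zeta)|\le(1+\gamma^2)\sqrt{q(\zeta)q(\tilde\zeta)}$, and likewise for $\phi(\tilde\zeta,\tilde\zeta)$. The bracket is therefore at most $2b(1+\gamma^2)q(\zeta)$. The last sum is at most a fixed multiple of $q(\zeta)$. Since $4\pi^2<40$, the function $S=X+Z$ satisfies (8) for small $\delta$. Theorem 1(ii) completes the proof. ∎

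We can now state the main result for regular plants.

**Theorem 2.** Let $\Phi$ be regular.

(i) If $\gamma>\gamma_*$, then the pair of equations (4), (11) has a solution, obtained by iteration from zero. If $\gamma<\gamma_*$, it has none.

(ii) For every $M\ge0$,
$$
0\le\frac1{1+\gamma_*^2}-\frac1{1+\gamma_M^2}\le\frac{40\,a^6}{\beta^4(M+1)^2}. \tag{15}
$$

*Proof.* The first part of (i) follows from Lemmas 1 and 3. If a solution exists at level $\gamma$, Lemma 5 and Proposition 1 give $\gamma_*\le\lim_M\gamma_M\le\gamma$. For (ii), apply Lemma 5 and let $\gamma\downarrow\gamma_*$. If $\gamma_*=\infty$, both fractions in the middle of (15) vanish. ∎

**Remark 3.** For finite $\Theta$ and fixed $\gamma$, once $X$ has been found by iteration, (8) is a system of $2|\Theta|^{M+1}$ LMIs in $S$. Bisection in $\gamma$ yields $\gamma_M$. Inequality (15) then gives a lower bound that holds for every causal controller. A window of length $O(\varepsilon^{-1/2})$ determines $(1+\gamma_*^2)^{-1}$ within $\varepsilon$, without any irreducibility or mixing assumption.

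### 4.2 The general case

We now drop regularity.

**Theorem 3.** For every plant $\Phi$ and every $\gamma>0$, the following are equivalent:

(i) some causal controller attains a level below $\gamma$;

(ii) for some $M$, a stabilizing window-$M$ controller of order $n$ has gain below $\gamma$.

In particular, $\gamma_M\downarrow\gamma_*$.

*Proof.* Proposition 1(i) shows that (ii) implies (i). For the converse, let a causal controller attain $\gamma'<\gamma$ with constant $c$.

For $\epsilon\in(0,1]$, let $\Phi_\epsilon$ be the plant with disturbance $(v,\tilde d)$, where $d=\epsilon\tilde d$, and with regulated output $z_\epsilon=(z,\epsilon x,\epsilon u)$. It is regular with $\beta=\epsilon$. From the zero state, Definition 1 gives
$$\|z_\epsilon\|_\ell\le(\gamma'+3c\epsilon)\|(v,\tilde d)\|_\ell .$$
By Proposition 1(ii), the optimal level of $\Phi_\epsilon$ is below $\gamma$ for small $\epsilon$. Theorems 2 and 1 provide $M$ and a stabilizing controller (10) for $\Phi_\epsilon$ with gain below $\gamma$. The same controller stabilizes $\Phi$ with no larger gain. ∎

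**Corollary 1.** If $n=1$, then $\gamma_0=\gamma_*$.

*Proof.* By the preceding reduction we may assume that $\Phi$ is regular. For $\gamma>\gamma_*$, homogeneity gives $U(\ell,\Sigma)=Z(\ell)\Sigma$. Inequality (13), with $Z$ in place of $Z_j$, extends to the closure of $\mathcal W(\ell)$. By (7), $S=X+Z$ then satisfies (8) with $M=0$ and $\kappa=0$. ∎

For finitely many modes, the perturbation $d$ plays no role even when the plant is not regular.

**Proposition 3.** If $\Theta$ is finite, Theorem 3 remains true when Definition 1 is required only for $d=0$.

*Proof.* Replace $z$ by $(z,\epsilon x,\epsilon u)$. This ensures (R1) and raises the attained level by at most $c\epsilon$. Let $\gamma$ be any number above the new level. It suffices to prove $\lim_M\gamma_M\le\gamma$ with controllers of order $n$.

The proofs of Lemmas 1 and 2 use only (R1) and $d=0$. Theorem 1(ii) uses (R2) only to bound $L$, which is automatic here.

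Fix $\delta>0$, $M$ and $\ell$. On the finite tree of paths of positive probability from $\ell$, we claim that (12) holds for $0\le j\le M$, with $Z_0=cI$ and suitable $Z_1,\dots,Z_{M+1}\ge0$. Here $c$ is the constant of Lemma 1. If not, separation of convex sets gives adapted $W(j)\ge0$, not all zero, with $\mathbf HW(j)=0$ and
$$
\sum_{j=0}^M\mathbb E_\ell\operatorname{tr}\big[(N+\mathbf A'Z_{j+1}\mathbf A-\mathbf J'Z_j\mathbf J-\delta I)W(j)\big]\ge0
$$
for all $Z_1,\dots,Z_{M+1}\ge0$. The coefficient of each of these $Z_j$ must be positive semidefinite. So the $W(j)$ form a plan with $\Sigma(0)=\mathbf JW(0)\mathbf J'$. Setting $Z_1=\dots=Z_{M+1}=0$ now contradicts Lemma 2.

To a path of probability zero, assign the matrix of its longest suffix of positive probability. Then (12) holds on all paths. The average $Z=(M+1)^{-1}\sum_{j=0}^MZ_j(\ell_{-j},\dots,\ell_0)$ satisfies
$$
\Omega_\gamma(X+Z,\zeta)\le\Big(\delta+\frac{ca^2}{M+1}\Big)|\zeta|^2\quad\text{on }\ker\mathbf H .
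$$
Apply (1) and Theorem 1(ii), and let $\delta\to0$ and $M\to\infty$. ∎

## 5. Examples

**Example 1 (mode-dependent design can fail completely).** This example uses the intermittent-observation model of Sinopoli et al. (2004), in which the Kalman filter is known to be able to outperform constant gains. Let the modes be independent with values in $\{0,1\}$. Mode $0$, a lost packet, has probability $p$. Consider
$$
x^+=Ax+v_1+u,\qquad z=(x,u),\qquad y=\vartheta x_1+v_2,
$$
with $x,u,v_1\in\mathbb R^2$. Let $A$ be $\lambda>1$ times a rotation by an irrational multiple of $\pi$. The plant is regular. We claim that
$$
\gamma_*<\infty=\gamma_0\qquad\text{whenever }\lambda^{-4}<p<\lambda^{-2}.
$$

Suppose $\gamma_0<\infty$, and take $S$ from Theorem 1(i). Put $P=pS(0)+(1-p)S(1)$ and $Q=A'PA$. With $v=0$, (8) gives $S(0)\ge Q+I$ and $S(1)_{22}\ge Q_{22}$. Hence $P>0$, $P\ge pQ$ and $P_{22}\ge Q_{22}$. Both eigenvalues of $Q^{-1}P$ are then at least $p$, and the larger is at least $1$. Their product is $\lambda^{-4}<p$, a contradiction.

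To see that $\gamma_*<\infty$, divide time into blocks of length $T$, and apply $u=0$ except at the last step of a block. If at least two packets arrived in the block, solve for its initial state as if there were no noise, and cancel the resulting free motion. Otherwise do nothing. Without noise, each block multiplies $\mathbb E|x|^2$ by at most $(T+1)p^{T-1}\lambda^{2T}$, which is below $1$ for large $T$. Noise enters each block through bounded linear maps, so the gain is finite.

By Theorem 3, a stabilizing controller of the form (10) exists, although no mode-dependent linear controller of any order stabilizes this plant.

**Example 2 (the order $M^{-2}$ is sharp).** We construct a regular plant with $n=2$ and countably many modes such that
$$
\gamma_*=1,\qquad \gamma_M^2\ge1+\frac1{6M(M+4)}\quad\text{for all }M\ge1. \tag{16}
$$

For $m\ge1$, put $\tau=1/(4m)$, $f(s)=1/(2-s)$, $e_\pm=(1,\pm1)'/\sqrt2$, and
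$$
\Sigma_\pm=\frac13\begin{bmatrix}4&\mp2\\ \mp2&4\end{bmatrix},\qquad P_j^\pm=f^{j}(I+\tau\Sigma_\pm),\quad 0\le j\le m,
$$
where $f^j$ is the $j$-th iterate. Each $\Sigma_\pm$ dominates both $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$. Its eigenvalues are $2/3$, with eigenvector $e_\pm$, and $2$. Since $f^j(1+s)=1+s/(1-js)$, we have $I\le P_j^\pm\le2I$, and the upper bound is strict for $j<m$.

The $m$-th component of the chain moves along $\pm\to m\to m-1\to\dots\to0$, and then to $+$ or $-$ with equal probability. With $v_1\in\mathbb R^2$ and scalar $v_2,u$, the plant is as follows.

| mode | $x^+$ | $z$ | $y$ |
|---|---|---|---|
| $\pm$ | $(P_m^\pm)^{-1/2}v_1$ | $(x/\sqrt2,\ u)$ | $v_2$ |
| $1,\dots,m$ | $x/2+v_1/\sqrt2$ | $(x/\sqrt2,\ u)$ | $v_2$ |
| $0$ | $v_1$ | $(x_1,\ \sqrt{1+\tau}\,x_2,\ u-\sqrt\tau\,x_1)$ | $\sqrt\tau\,x_2+v_2$ |

Let $\Theta$ be the disjoint union of all components. The plant is regular with $\beta=1/2$. In modes $1,\dots,m$ the Riccati map is
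$$f_\gamma(s)=\tfrac12+\frac{s}{4-2s/\gamma^2}.$$
For $\gamma>1$ we have $f_\gamma\le f_1=f$ on $[0,2)$.

*Upper bound.* Let $\gamma>1$. On one component, (4) has the solution
$$X(\pm)=I/2,\qquad X(0)=\operatorname{diag}(1,1+\tau),\qquad X(j)=f_\gamma^j(X(0)).$$
Indeed, $X(j)\le P_j^\pm$ because $f$ is operator monotone, and this gives the sign conditions.

On windows of $m+2$ modes, put $S=I/2$ if the current mode is $\pm$. If the current mode is $j$, put $S=P_j^-$ when the entry $m+1-j$ steps back is $-$, and $S=P_j^+$ otherwise. In mode $0$, the second condition of (8) follows from $S\ge\operatorname{diag}(1+\tau,1)$. In the other modes it follows from the definition of $P_j^\pm$. Thus (8) holds with $\kappa=0$. Choosing a controller for each component and using Proposition 1(ii), we get $\gamma_*\le1$.

*Lower bound.* Let $\gamma>\max(\gamma_M,1)$ and write $\gamma^2=1+\epsilon$. Take $S$ from Theorem 1(i), and consider the component $m=M$. On arrival at mode $0$ the window is $(M,\dots,1,0)$, whichever sign came before it. On this window, $S\ge X$ gives $S_{22}\ge1+\tau$, and (8) with $x=(1,0)'$, $v=0$ gives $S_{11}\ge1+\tau$. Taking the trace, we find a sign $\iota$ with $e_\iota'Se_\iota\ge1+\tau$.

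Follow the path $\iota,M,\dots,0$. Let $t_j$ be the value of $\gamma^{-2}e_\iota'Se_\iota$ at mode $j$, and put $r_j=f^j(1+2\tau/3)$. Then $t_0-r_0\ge\tau/3-2\epsilon$. Restricting (8) to $x,v_1\in\mathbb Re_\iota$ and $v_2=0$ gives
$$
t_{j-1}<2,\quad t_j\ge f(t_{j-1})-\epsilon/2\quad(1\le j\le M),\qquad t_M\le r_M .
$$
Since $f'\ge1$ on $[1,2)$, the difference $t_j-r_j$ drops by at most $\epsilon/2$ per step while it is nonnegative. The bound $t_M\le r_M$ therefore forces $\epsilon(2+M/2)\ge\tau/3$, which is the inequality in (16). Finally, $\gamma_*=\lim\gamma_M\ge1$ by Theorem 3.

## 6. Conclusion

The optimal output-feedback $H_\infty$ level of a discrete-time MJLS with observed modes has been determined over all causal controllers. It is the limit of the levels of observer-based linear controllers that remember finitely many modes. For regular plants, it is the solvability threshold of the ARE (4) and the Bellman equation (11), and the window hierarchy converges at the sharp rate $M^{-2}$.

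The sharpness example has countably many modes, so a fixed finite chain may admit a faster rate. Attainment of the infimum, continuous time and unobserved modes have not been treated.

## References

- Costa, E. F., and de Saporta, B. (2017). Linear minimum mean square filters for Markov jump linear systems. *IEEE Trans. Automat. Control*, 62. arXiv:1601.00772.
- Cycon, H. L., Froese, R. G., Kirsch, W., and Simon, B. (1987). *Schrödinger Operators*. Springer.
- Doyle, J. C., Glover, K., Khargonekar, P. P., and Francis, B. A. (1989). State-space solutions to standard $H_2$ and $H_\infty$ control problems. *IEEE Trans. Automat. Control*, 34.
- Gahinet, P., and Apkarian, P. (1994). A linear matrix inequality approach to $H_\infty$ control. *Int. J. Robust Nonlinear Control*, 4.
- Gattami, A., and Bamieh, B. (2016). Simple covariance approach to $H_\infty$ analysis. *IEEE Trans. Automat. Control*, 61.
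- Gattami, A., Bernhardsson, B., and Rantzer, A. (2012). Robust team decision theory. *IEEE Trans. Automat. Control*, 57.
- Geromel, J. C., Gonçalves, A. P. C., and Fioravanti, A. R. (2009). Dynamic output feedback control of discrete-time Markov jump linear systems through linear matrix inequalities. *SIAM J. Control Optim.*, 48, 573–593.
- Khargonekar, P. P., and Poolla, K. (1986). Uniformly optimal control of linear time-invariant plants: nonlinear time-varying controllers. *Systems Control Lett.*, 6.
- Lee, J.-W., and Dullerud, G. E. (2006). Optimal disturbance attenuation for discrete-time switched and Markovian jump linear systems. *SIAM J. Control Optim.*, 45.
- Li, L., and Ugrinovskii, V. A. (2007). On necessary and sufficient conditions for $H_\infty$ output feedback control of Markov jump linear systems. *IEEE Trans. Automat. Control*, 52, 1287–1292.
- Pan, Z., and Başar, T. (1995). $H^\infty$ control of Markovian jump systems and solutions to associated piecewise-deterministic differential games. In *New Trends in Dynamic Games and Applications*. Birkhäuser.
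- Seiler, P., and Sengupta, R. (2003). A bounded real lemma for jump systems. *IEEE Trans. Automat. Control*, 48.
- Sinopoli, B., Schenato, L., Franceschetti, M., Poolla, K., Jordan, M. I., and Sastry, S. S. (2004). Kalman filtering with intermittent observations. *IEEE Trans. Automat. Control*, 49.
- Xiao, C., Hou, T., and Zhang, W. (2024). Stability and bounded real lemmas of discrete-time MJLSs with the Markov chain on a Borel space. arXiv:2404.15710.
- Xiao, C., Hou, T., Zhang, W., and Deng, F. (2025a). Detectability, Riccati equations, and the game-based control of discrete-time MJLSs with the Markov chain on a Borel space. arXiv:2502.13404.
- Xiao, C., Hou, T., Zhang, W., and Deng, F. (2025b). Small gain theorem-based robustness analysis of discrete-time MJLSs with the Markov chain on a Borel space and its application to NCSs. arXiv:2502.14188.
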